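# Maximal laminar families of constrained separators in arbitrary graphs in linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eppstein and Reed gave linear-time algorithms that find a maximal laminar family of 3-cutsets, of non-trivial 3-cutsets, or of $v$-non-shiftable 3-cutsets in a 3-connected planar graph. We remove planarity and 3-connectivity, replace 3 by any fixed $k$, and replace the three families by any family of minimal separators defined by bounded counting conditions. The algorithm remains deterministic and linear. As an application, Grohe's decomposition into quasi-4-connected components, for which he gave a cubic algorithm, can be computed in linear time.

## 1. Introduction

Let $G=(V,E(G))$ be a finite simple graph with $n$ vertices and $m$ edges. All algorithms are deterministic and run on a word RAM. We identify components with their vertex sets. We write $N(C)$ for the set of neighbours of $C$ outside $C$, and $N[C]=C\cup N(C)$.

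A component $C$ of $G-S$ is *full* if $N(C)=S$. The set $S$ is a *minimal separator* if it has at least two full components. Minimal separators $S,S'$ are *parallel* if $S'$ meets at most one component of $G-S$. A family is *laminar* if its members are pairwise parallel. In a $k$-connected graph, the minimal separators of size at most $k$ are exactly the cutsets of size $k$.

A cutset $S$ is *trivial* if $G-S$ has exactly two components and one of them is a single vertex. It is *$v$-non-shiftable* if $v\notin S$ and each vertex of $S$ has at least two neighbours outside the component of $G-S$ containing $v$.

### Previous results

Decompositions along cutsets of size at most two can be found in linear time [10]. For 3-connected planar graphs, Eppstein and Reed [7] find in linear time a maximal laminar family of

1. 3-cutsets,
2. non-trivial 3-cutsets, or
3. $v$-non-shiftable 3-cutsets,

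together with the corresponding tree decomposition. The third family is the one needed in the disjoint-paths algorithm of [11].

For general graphs, the strongest related result we know is Korhonen's computation of a $(k+1)$-lean tree decomposition. We use the following part of it.

**Theorem A (Korhonen [13]).** In time $k^{O(k^2)}n+O(m)$ one can compute a tree decomposition of adhesion at most $k$ with the following property. For every bag and every separation $(A,B)$ with $|A\cap B|\le k$, one of $A,B$ contains at most $k$ vertices of the bag.

This already extends the unconstrained case (1) to all $k$-connected graphs. Indeed, contract the tree edges at which one bag contains the other. A $k$-cutset parallel to all remaining adhesion sets lies in a bag. It cannot separate two vertices of that bag, so it is itself an adhesion set.

The argument does not cover constrained families such as (2) and (3). The adhesion sets may violate the constraint, and the separators we want may cross arbitrarily many of them. Already for a cycle and $k=2$, the decomposition is a triangulation that need not use any permitted chord.

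Grohe [8] decomposes every graph into quasi-4-connected pieces in cubic time. The works [4, 5, 14] give canonical or approximate structural descriptions of small separations. We know of no linear-time algorithm for (2) or (3) in general 3-connected graphs, or for Grohe's decomposition.

### New results

Fix $k,q\ge1$ and a finite palette, and give each vertex of $G$ a colour. To *cap* a number $i$ is to replace it by $\min(i,q)$.

Let $S=(s_1,\dots,s_j)$. The *type* of a set $C\subseteq V\setminus S$ consists of the capped number of vertices of each colour in $C$, and the capped numbers $|N(s_i)\cap C|$. The *profile* of $S$ consists of the coloured graph $G[S]$ on the indices $1,\dots,j$ and, for each type, the capped number of components of $G-S$ of that type.

A *rule* is any set of profiles. A set $S$ is *admissible* if it is a minimal separator, $|S|\le k$, and the profile of some ordering of $S$ belongs to the rule.

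**Theorem 1.** Fix $k$ and a rule. Given any connected coloured graph $G$, one can compute in time $O(n+m)$ an inclusion-maximal laminar family of admissible separators, and a tree decomposition whose adhesion sets are exactly the members of this family.

A rule may accept everything. It may also require, for example, that $S$ be independent, avoid prescribed vertices, separate two terminals, or leave two components with at least $q$ vertices each. Taking $q=3$ and giving $v$ its own colour yields the following.

**Corollary 2.** For fixed $k$, a maximal laminar family of non-trivial $k$-cutsets, or of $v$-non-shiftable $k$-cutsets, can be found in time $O(n+m)$ in every $k$-connected graph, together with its tree decomposition.

The *torso* of a bag is the graph it induces, with each incident adhesion set made a clique. A graph is *quasi-4-connected* if it is 3-connected and every separation $(A,B)$ of order 3 has $|A\setminus B|\le1$ or $|B\setminus A|\le1$.

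**Corollary 3.** For every graph $G$, one can compute in time $O(n+m)$ a tree decomposition of adhesion at most 3 in which each torso is a minor of $G$ and is either quasi-4-connected or complete on at most four vertices.

Some restriction on the separators is necessary. A clique with one pendant vertex has $\Theta(n^{k-1})$ pairwise laminar cutsets of size $k$ if non-minimal ones are allowed. If the constraint were an arbitrary oracle, a cycle could require $\Omega(n^2)$ queries. The constant in Theorem 1 is computable but very large, and we make no claim of practicality.

### Method

We represent separators by connected sets, chosen greedily in a suitable order. All conflicts with earlier choices then reduce to avoiding one growing set of vertices (Section 3). Next we show that the separators relevant to each step lie in a tree-like part of the graph (Section 4). This lets us perform each step by a constant number of queries on one static labelled forest (Sections 5 and 6).

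Section 4 is in the spirit of treewidth reduction [15]. Tree automata were combined with unbreakable decompositions in [17].

From now on $G$ is connected. "Bounded" and $O(\cdot)$ allow dependence on $k$, $q$ and the palette.

## 2. An auxiliary decomposition

Let $(T,\beta)$ be a rooted tree decomposition. For a node $t$, define:

- $\sigma_t$, the intersection of $\beta_t$ with the parent's bag (empty at the root);
- $M_t=\beta_t\setminus\sigma_t$;
- $U_t$, the union of the sets $M_s$ over the subtree rooted at $t$;
- $V_t=U_t\cup\sigma_t$.

The sets $M_t$ partition $V$. We call $t$ the *home* of the vertices in $M_t$. Since $N(U_t)\subseteq\sigma_t$, we have:

**(F)** A connected set that meets $V_t$ and is not contained in $U_t$ meets $\sigma_t$.

Two vertex sets are *apart* if they are disjoint and no edge joins them. We use the following standard construction twice.

**(N)** Suppose each node $p$ of a rooted tree carries a set $U_p$, the root carries $V$, and the children of each node carry pairwise apart subsets of its set. Then the sets $N[U_p]\setminus\bigcup_{c\text{ child of }p}U_c$ are the bags of a tree decomposition. In it, $\sigma_p=N(U_p)$, and $U_p$ has the meaning above.

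The next lemma is a linear-time variant of the "sane" normalisation of [3].

**Lemma 4.** In time $O(n+m)$ one can compute a rooted tree decomposition with at most $2n$ nodes such that:

- **(D1)** $|\sigma_t|\le k$ for all $t$.
- **(D2)** Each $U_t$ is nonempty, and every component of $G[U_t]$ has neighbourhood exactly $\sigma_t$.
- **(D3)** No three siblings have the same set $\sigma_t$.
- **(D4)** If $|S|\le k$ and a component of $G-S$ contains more than $k$ vertices of a bag, then it misses at most $k$ vertices of that bag.

*Proof.* Root the decomposition of Theorem A. It satisfies (D4): for a component $C$, use the separation $(N[C],V\setminus C)$. This property passes to subsets of bags.

We process the old nodes bottom-up. At $t$ we produce at most $2^k$ *packets*. A packet is a tree of new nodes whose root carries the union of all components of $G[U_t]$ with a given neighbourhood. We store the neighbourhood, but not the union. Two packets with equal neighbourhoods are *merged* by giving their roots a new common parent.

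At $t$, collect the packets of the children and merge until their neighbourhoods are distinct. Form a graph from $G[M_t]$ by adding a vertex for each packet, adjacent to the packet's neighbours in $M_t$. Each component of this graph that meets $M_t$ corresponds to a component $C$ of $G[U_t]$. Create a node carrying $C$, with bag $(C\cap M_t)\cup N(C)$, whose children are the roots of the packets inside $C$. The remaining packets already consist of components of $G[U_t]$. Finally, merge again wherever neighbourhoods are equal.

Neighbourhoods are grouped by radix sort, after numbering the vertices locally within $\beta_t$. Thus the work at $t$ is linear in $|\beta_t|$, the number of children, and the degree sum of $M_t$.

At the root a single packet remains, and by (N) it is a tree decomposition. Properties (D1)–(D3) hold by construction. Each new bag lies in an old bag, which gives (D4). There are at most $n$ non-merge nodes, and there are fewer merge nodes than leaves. ∎

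Fix this decomposition. Order $V$ by listing the sets $M_t$ in preorder. Then $U_t$ is an interval that begins with $M_t$, and all of $\sigma_t$ precedes it. For $v\in M_t$, put
$$F(v)=\{u\in U_t:u\ge v\}.$$
By (F), every connected set $C$ is contained in $F(\min C)$.

## 3. The greedy algorithm

A *tube* is a full component $D$ of an admissible separator that has another full component $E\not\subseteq F(\min D)$. We call $\min D$ the *anchor* of $D$, and $E$ a *partner* of $D$. All full components of an admissible separator are tubes, except possibly the one with the smallest minimum.

Two tubes are *compatible* if they are nested or apart. (The terminology is borrowed from [6].) Since $D$ is connected,
$$D\cap N(D')=\emptyset\iff D\subseteq D'\text{ or }D,D'\text{ are apart}.\tag{1}$$
Part (a) below is well known; see [16].

**Lemma 5.**

(a) Minimal separators $S,S'$ are parallel if and only if $S'$ misses some full component of $S$. This relation is symmetric.

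(b) Tubes $D,D'$ are compatible if and only if $N(D)$ and $N(D')$ are parallel.

*Proof.* (a) If $S'$ meets at most one component of $G-S$, it misses a full one. If $S'$ misses a full component $C$ of $S$, then $C\cup(S\setminus S')$ is connected in $G-S'$. Hence $S$ meets at most one component of $G-S'$. Exchanging $S$ and $S'$ completes the cycle of implications.

(b) Compatible tubes have parallel neighbourhoods by (1) and (a). Suppose the neighbourhoods are parallel but the tubes are incompatible. By (1), each tube meets the neighbourhood of the other. So $D\cup D'$ is connected. By symmetry, assume its least vertex is $v'=\min D'$. Then $D\subseteq F(v')$.

Let $E'$ be a partner of $D'$. Since $N(D)$ meets $D'$, it misses $E'$. But $E'$ is connected and is adjacent to a vertex of $N(D')\cap D$. Hence $E'\subseteq D\subseteq F(v')$, a contradiction. ∎

The algorithm maintains a set $Z$ of *blocked* vertices, initially empty.

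> For each vertex $v$ in increasing order:
>
> 1. Call a tube *available* if it contains $v$, avoids $Z$, and has not been chosen. While an available tube exists, choose an inclusion-maximal one, $D$, and add $N(D)$ to $Z$.
> 2. Add $v$ to $Z$.

We call this iteration the *turn* of $v$. *Stage $t$* consists of the turns of the vertices of $M_t$; the stages, including empty ones, occur in preorder. A tube chosen in the turn of $v$ has anchor $v$, and we store it as the pair $(v,N(D))$.

**Lemma 6.** The chosen tubes are pairwise compatible, and there are at most $n$ of them. Every tube compatible with all of them is chosen. Consequently their neighbourhoods form a maximal laminar family of admissible separators.

*Proof.* Compatibility follows from (1). The maximal chosen proper subsets of a chosen tube $D$ are pairwise apart, so they do not cover the connected set $D$. Thus $D$ is the smallest chosen tube containing some vertex, which gives the bound $n$.

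Let $D$ be compatible with all chosen tubes, and let $v$ be its anchor. A tube $D'$ chosen before the turn of $v$ has a smaller anchor, so it is not contained in $D$. By (1), $D$ avoids $N(D')$. Hence $D$ is available when the turn starts.

Suppose $D'\ne D$ is chosen in this turn while $D$ is available. Both contain $v$, so they are nested, and maximality gives $D\subset D'$. Thus $D$ remains available. The loop therefore cannot end before $D$ is chosen.

The last assertion follows from Lemma 5(b), since every admissible separator is the neighbourhood of a tube. ∎

If $D_1$ and later $D_2$ are chosen in the same turn, then $D_2\subsetneq D_1$, so $D_1$ meets $N(D_2)$. Thus, among the chosen tubes, only the latest one of the current turn can still avoid $Z$.

The next lemma bounds the number of blocked vertices that matter locally.

**Lemma 7.** At any time up to the start of stage $c$, every component $R$ of $G-Z$ that meets $\sigma_c$ satisfies $|N(R)\cap U_c|\le k^2$.

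*Proof.* Let $\mathcal D$ be the set of chosen tubes that meet $\sigma_c$. Each of them contains $R$ or is apart from $R$. Let $\mathcal D_0$ consist of the smallest member containing $R$, if there is one, and the maximal members among those apart from $R$. The latter are disjoint and meet $\sigma_c\setminus R$. So $|\mathcal D_0|\le k$.

Let $z\in N(R)\cap U_c$. Its turn has not occurred, so $z\in N(D)$ for some chosen $D$. The anchor of $D$ is outside $U_c$, so $D\in\mathcal D$ by (F).

If $R\subseteq D$, take $D_0\in\mathcal D_0$ with $R\subseteq D_0\subseteq D$. Otherwise take $D_0\in\mathcal D_0$ that contains $D$ and is apart from $R$. In both cases $z\notin D_0$ and $z$ has a neighbour in $D_0$. So $N(R)\cap U_c$ is covered by at most $k$ sets of size at most $k$. ∎

## 4. Where the separators lie

Let $B_t$ be the graph on $\beta_t$ formed by the edges of $G[\beta_t]$ with an end in $M_t$, together with a clique on $\sigma_c$ for every child $c$. These graphs have total size $O(n+m)$.

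Put $d=k^2+2k$. A vertex of $B_t$ is *light* if its degree in $B_t$ is at most $d$. For $\sigma_t\subseteq A\subseteq\beta_t$, let $K_t(A)$ be the set of vertices reachable from $A$ in $B_t$ by a path with at most $k$ edges whose vertices, except possibly the last, are light. Then $A\subseteq K_t(A)$ and $|K_t(A)|\le|A|(d+1)^k$.

For $K\subseteq\beta_t$, a child $c$ of $t$ is *$K$-kept* if $\sigma_c\subseteq K$. Write
$$\Omega_t(K)=K\cup\bigcup_{c\ K\text{-kept}}U_c .$$

**Lemma 8.** Let $\sigma_t\subseteq A\subseteq\beta_t$ and $|S|\le k$. Let $C$ be a component of $G-S$ that meets $A$ and has at most $k$ vertices in $\beta_t$. Then $N[C]\cap V_t\subseteq\Omega_t(K_t(A))$.

*Proof.* Let $P=C\cap\beta_t$. Suppose $x\in P$ has a $B_t$-neighbour $y\notin P\cup S$. Then $xy$ is not an edge of $G$, so $x,y\in\sigma_c$ for a child $c$. By (D2), $S$ must meet $U_c$. There are at most $k$ such children, so $x$ has degree at most $2k+k^2$. Thus all vertices of $P$ are light.

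For $x\in P$, follow a path in $C$ from $x$ until it first reaches $A$. Before that it stays in $U_t$. Its successive vertices in $\beta_t$ form a path in $B_t[P]$. Since $|P|\le k$, it follows that $N_{B_t}[P]\subseteq K_t(A)$.

If $C$ meets $V_c$ for a child $c$, then it meets $\sigma_c$ by (F). As $\sigma_c$ is a clique of $B_t$, the child $c$ is then $K_t(A)$-kept.

Now let $z\in N[C]\cap V_t$. If $z\in\sigma_t$, then $z\in A$. If $z\in U_c$ for a child $c$, then $C$ meets $V_c$, so $c$ is kept. If $z\in M_t$, then either $z\in N_{B_t}[P]$, or $z$ has a neighbour in some $C\cap U_c$. In the last case $z\in\sigma_c\subseteq K_t(A)$. ∎

Let $A_t$ consist of the first $k+1$ vertices of $\beta_t$, or all of them if there are fewer. Note that $\sigma_t\subseteq A_t$. Define
$$K_t=K_t(A_t),\qquad K_v=K_t(A_t\cup\{v\})\quad(v\in M_t).$$
These sets have size at most $\kappa=(k+2)(d+1)^k$.

Let $T^\circ$ be the forest obtained from $T$ by retaining, at each node $t$, only the edges to its $K_t$-kept children. By (D3), $T^\circ$ has bounded degree. Let $W_t$ be the union of the sets $K_s\cap M_s$ over the subtree of $T^\circ$ rooted at $t$.

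**Lemma 9.**

(a) If $|S|\le k$ and $S$ has two full components, neither contained in $U_c$, then $S\cap U_c\subseteq W_c$.

(b) If $D$ is a tube with anchor $v\in M_t$, then $N(D)\subseteq K_v\cup\bigcup_{c\ K_v\text{-kept}}W_c$.

(c) Up to the start of stage $c$, we have $Z\cap U_c\subseteq W_c$.

*Proof.* (a) Suppose $S$ meets $U_c$. Then both components meet $\sigma_c$, by (F). By (D4), one of them has at most $k$ vertices in $\beta_c$. Lemma 8 gives $S\cap U_c\subseteq\Omega_c(K_c)$. Apply induction to the $K_c$-kept children.

(b) Let $S=N(D)\subseteq V_t$, and let $E$ be a partner of $D$. For every proper descendant $c$ of $t$ we have $U_c\subseteq F(v)\setminus\{v\}$. So neither $D$ nor $E$ lies in $U_c$, and (a) gives
$$S\cap U_c\subseteq W_c.\tag{2}$$
It remains to prove $S\subseteq\Omega_t(K_v)$. This is clear if $S\subseteq\sigma_t$, and it follows from Lemma 8 if $|D\cap\beta_t|\le k$.

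Otherwise $E$ meets $V_t$, and $|\beta_t\setminus D|\le k$ by (D4). The latter implies $v\in A_t$ and $|E\cap\beta_t|\le k$. If $E\not\subseteq U_t$, then $E$ meets $\sigma_t\subseteq A_t$. If $E\subseteq U_t$, then $E$ contains a vertex of $M_t$ smaller than $v$, which also lies in $A_t$. In both cases Lemma 8 applies to $E$.

(c) A vertex of $Z\cap U_c$ lies in $N(D)\subseteq V_t$ for a tube $D$ chosen in an earlier stage $t$. Since $V_t$ meets $U_c$ and $t$ precedes $c$, the node $c$ is a proper descendant of $t$. Apply (2). ∎

## 5. Constant-time queries

### 5.1 Models

A *base* at $t$ is a set $K$ with $\sigma_t\subseteq K\subseteq\beta_t$ and $|K|\le\kappa$. For a set $P\subseteq M_t$ that is connected in $B_t$, put
$$\widehat P=P\cup\bigcup\{U_c: c\text{ is a child of }t,\ \sigma_c\cap P\neq\emptyset\}.$$
By (D2), $\widehat P$ is connected in $G$ and $N(\widehat P)=N_{B_t}(P)$. As $P$ ranges over the components of $B_t-K$, the sets $\widehat P$ partition $V_t\setminus\Omega_t(K)$. For $K=K_t$ we call these sets the *lumps of $t$*. Each lump of $t$ meets $M_t$.

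We use two kinds of *models*. In both, uncontracted vertices are called *real*.

The model $H_c$ is obtained from $G[V_c]$ by contracting each lump of each node in the subtree of $T^\circ$ rooted at $c$. Its real vertices are $\sigma_c\cup W_c$.

The model $H(t,K)$, for a base $K$, is obtained from $G$. First perform the contractions of $H_c$ for each $K$-kept child $c$. Then shrink each of the following to a single vertex:

- each component of $G-V_t$ (an *outer* lump);
- each $\widehat P$ such that $P$ is a component of $B_t-K$ with $|P|\le k$ (a *small* lump);
- the union of the sets $\widehat P$ over all other components of $B_t-K$, if there are any (the *large* lump).

Its real vertices are $K\cup\bigcup_{c\ K\text{-kept}}W_c$.

Label each lump with its type with respect to its neighbourhood. Two lumps are *twins* if they have the same neighbourhood and type, and are both outer, both small, or lumps of the same node. From each class of more than $q$ twins, retain only $q$. For small lumps, retain those with the smallest minima.

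The models have the following properties.

**(M1)** For any set $Y$ of real vertices of $H_c$, two real vertices are connected in $H_c-Y$ if and only if they are connected in $G[V_c]-Y$.

**(M2)** Let $S$ be a set of at most $k$ real vertices of $H(t,K)$. The components of $H(t,K)-S$ correspond to those of $G-S$, with the same real vertices and the same types (computed by capped addition). The only exception is that a component consisting of one discarded lump is missing. In that case, $q$ of its twins remain as components.

To verify these, note that every lump except the large one is connected. Each connected part of the large lump has more than $k$ vertices in $\beta_t$. By (D4), all these parts lie in one component of $G-S$, so identifying them is harmless. Finally, twins either all lie in one component or are each a component by themselves. Keeping $q$ of them therefore preserves connectivity and all capped counts.

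In particular, the model determines the profile of $S$.

### 5.2 Queries

Label each node $s$ of $T^\circ$ by the labelled graph on $K_s$ and the retained lumps of $s$. In this label, the vertices of $K_s$ are named only by their positions in the vertex order of $K_s$. Also record the positions of $\sigma_s$, and of $\sigma_c$ for each kept child $c$. There are boundedly many possible labels.

The *head* of $H(t,K)$ is the analogous description of $K$ and the retained outer, small and large lumps. Thus $H(t,K)$ is specified by its head and a bounded list of nodes of $T^\circ$. The model $H_c$ is specified by $c$ alone.

We express queries in monadic second-order logic (MSO), which allows quantification over vertices and vertex sets. It can express connectivity and capped counts, and hence admissibility.

A fixed MSO formula about a model translates into an MSO formula about $T^\circ$ by the usual interpretation. A vertex outside the head is a pair (node, position), and a vertex set is a bounded tuple of node sets. Two occurrences of a vertex are identified by following the recorded positions along a tree path, which is MSO-definable. Every edge appears in a label or in the head. The head is handled by a finite case distinction, so only boundedly many translated formulas arise.

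The following lemma belongs to the known theory of MSO queries on trees [1, 12]. We prove the exact form we need.

**Lemma 10.** Fix a finite alphabet, a degree bound, and an MSO formula $\varphi(\bar x,y)$. A labelled ordered rooted forest of that degree can be preprocessed in linear time so that, given nodes $\bar x$, one can find in constant time a node $y$ satisfying $\varphi(\bar x,y)$, or report that none exists.

*Proof.* Join the roots using dummy nodes to obtain one tree of bounded degree. Take a deterministic bottom-up automaton that recognises $\varphi$ on trees with $\bar x,y$ marked [18]. We use constant-time lowest-common-ancestor and level-ancestor queries, which need linear preprocessing [2, 9].

Call the root, the nodes $\bar x$, and their pairwise lowest common ancestors *special*. The other nodes form boundedly many parts. Each part is a whole subtree, or a *context*: a subtree with the subtree of one special node removed.

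For each part, and each state entering it from below, we need two things: its output state when $y$ is absent, and all output states attainable when $y$ is present, each with a position for $y$. Trying all combinations then answers the query. For whole subtrees this information is tabulated bottom-up. It remains to treat contexts.

Suppose a non-root node $w$ has state $p$. Let $f_w(p)$ be the state of its parent when the parent and its other child subtrees are unmarked. Let $g_w(p)$ be the set of states of the parent attainable by placing $y$ at the parent or in one of those subtrees. Tabulate these, with a position of $y$ for each member of $g_w(p)$.

A *configuration* is a triple $(w,p,\ell)$, where $\ell$ is a list of distinct states. Its successor is $(\operatorname{parent}(w),f_w(p),\ell')$. To form $\ell'$, apply $f_w$ to each entry of $\ell$, append $g_w(p)$, and keep only first occurrences. The successor relation defines a forest of linear size.

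Start from $(w,p,\emptyset)$ at the bottom of a context. One level-ancestor query gives the configuration at the top. Its state is the output without $y$, and its list consists exactly of the outputs attainable with $y$.

It remains to find a position of $y$ for the $i$th entry. Call a step *$i$-quiet* if $\ell$ has at least $i$ entries and the first $i$ have distinct images. In such a step, entry $i$ comes from entry $i$.

Find the last step on our path that is not $i$-quiet. It exists because the initial list is empty. At this step, entry $i$ either came from $g_w(p)$, which supplies a position, or came from an entry $j>i$. In the second case, repeat with $j$ on the earlier part of the path. The index increases, so there are boundedly many rounds.

Each round takes constant time. For each $i$, form the forest of configurations whose outgoing step is not $i$-quiet, with the inherited ancestor relation. For every configuration, store its nearest ancestor in this forest (possibly itself) and its number of ancestors in it. The required step is then given by one level-ancestor query. ∎

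Repeated use of Lemma 10 finds a satisfying tuple of bounded length in constant time. By asking for the next solution in preorder, which is MSO-definable, we can also list all solutions $y$ in constant time each. Hence, once the labels and the head are known, these operations are available on models, with boundedly many real vertices as parameters.

### 5.3 Computing labels and heads

**Lemma 11.** The labels of $T^\circ$ and the heads of all models $H(t,K_v)$, with the minima of their retained small lumps, can be computed in time $O(n+m)$.

*Proof.* Construct the graphs $B_t$, recording which of their edges belong to $G$. Each $K_t$ and $K_v$ is then found in constant time. We compute heads for the bases $K_v$, and also for the bases $\sigma_t\cup\sigma_c$ with $c$ a child of $t$. There are $O(n)$ bases in all. Adjacencies inside them are determined by one radix sort of all their vertex pairs together with $E(G)$.

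The *counts* of a set $C$ are its exact numbers of vertices of each colour and the exact numbers $|N(w)\cap C|$ for $w\in N(C)$. Compute the counts of all sets $U_t$ bottom-up by addition. One scan of $B_t$ and the children of $t$ then gives the counts of all lumps of $t$, and hence the label of $t$.

*Small lumps.* Call $P\subseteq M_t$ *short* if it is connected in $B_t$, $|P|\le k$, and $|N_{B_t}(P)|\le\kappa$. Its vertices have degree at most $k+\kappa$ in $B_t$. So each vertex lies in boundedly many short sets, and all short sets can be listed in linear time. By (D3), a short set meets $\sigma_c$ for boundedly many children $c$. Hence the counts of $\widehat P$ take constant time to compute. Also, $\min\widehat P=\min P$.

Radix sort the short sets by the key $(t,N_{B_t}(P))$. For each key, store the sum of the counts. For each key and type, store the list of short sets in increasing order of minimum.

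The small lumps for a base $K$ come from the short sets with $N_{B_t}(P)\subseteq K$ and $P\cap K=\emptyset$. This involves at most $2^\kappa$ keys. The lookups for all bases are done together by another radix sort. Only boundedly many short sets at $t$ meet $K$. Skipping these in the lists gives the retained small lumps. Subtracting them from the sums gives the total counts of all small lumps. Both take constant time per base.

*The large lump.* This is $U_t$ minus $K$, the kept sets $U_c$, and the small lumps. Its counts follow by subtraction, using $|N(w)\cap U_t|=\deg_G(w)$ for $w\in M_t$.

*Outer lumps.* These depend only on $t$, and the root has none. Proceed top-down. Suppose they are known at $t$, and let $c$ be a child. The head of $H(t,\sigma_t\cup\sigma_c)$ is now known. The outer lumps at $c$ are the components of $G-\sigma_c$ not contained in $U_c$. By (M2), boundedly many queries on this model give their types and capped multiplicities. ∎

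## 6. Running the greedy algorithm in linear time

We store $Z$ as a bit array, together with two kinds of bounded records.

**Fences.** During stage $t$, let $c$ be a child of $t$. Let $L_c$ be the set of vertices reachable from $\sigma_c\setminus Z$ in $G[V_c]-Z$. The *fence* $Y_c$ consists of the blocked vertices of $V_c$ that lie in $\sigma_c$ or have a neighbour in $L_c$. We store $Y_c$, but not $L_c$.

Lemma 7 gives $|Y_c|\le k+k^3$. By Lemma 9(c), all blocked vertices of $V_c$ are real in $H_c$.

If $Y_c\subseteq Y\subseteq Z\cap V_c$, then replacing $Z$ by $Y$ in these definitions changes neither $L_c$ nor $Y_c$. So, by (M1), we can compute $Y_c$ in constant time from any such set $Y$ of bounded size.

**Sealed vertices.** A vertex $x\in K_s\cap M_s$ is *sealed* if it is unblocked and its component $R_x$ in $G-Z$ avoids $\sigma_s$. Equivalently, $R_x\subseteq U_s$. We maintain this invariant: up to the start of stage $s$, each such sealed vertex stores a bounded set $\partial x$ with
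$$N(R_x)\subseteq\partial x\subseteq Z.$$
Initially we set $\partial x=\emptyset$ for all $x$.

Each blocking step changes only the component of $G-Z$ that contains the current vertex $v$. Hence, once $x$ is sealed, $R_x$ does not change before stage $s$. So $\partial x$ needs to be set only when $x$ becomes sealed.

### 6.1 Starting a stage

At the start of stage $t$, all of $\sigma_t$ is blocked. So every unblocked vertex of $K_t$ is sealed. For a $K_t$-kept child $c$, the bounded set
$$(Z\cap\sigma_c)\ \cup\bigcup_{x\in\sigma_c\setminus Z}(\partial x\cap V_c)$$
lies between $Y_c$ and $Z\cap V_c$, and we compute $Y_c$ from it. Membership in $V_c$ takes constant time to test, because $U_c$ is an interval.

For any other child $c$, Lemma 9(c) applied to $t$ shows that $Z\cap U_c=\emptyset$. Hence $Y_c=Z\cap\sigma_c$. Starting a stage thus costs constant time per child.

### 6.2 Choosing a tube

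Consider the turn of an unblocked vertex $v\in M_t$. We work in $H(t,K_v)$. Put
$$Y^*=(Z\cap K_v)\cup\bigcup_{c\ K_v\text{-kept}}Y_c .$$
This is a bounded set of real vertices. In the head, *mark* the outer lumps, the vertices of $K_v$ smaller than $v$, and the small lumps whose minimum is smaller than $v$.

For a set $S\not\ni v$ of at most $k$ real vertices, let $D$ be the component of $G-S$ containing $v$. Consider the following conditions.

1. $S$ is admissible and $D$ is full.
2. $D\cap Y^*=\emptyset$.
3. In the model, a full component of $S$ that does not contain $v$ contains a marked vertex.
4. $S$ is not the neighbourhood of the latest tube chosen in this turn, if there is one.

By (M2), these are MSO conditions on the model.

**Lemma 12.** The sets $D$ satisfying conditions 1–4 are exactly the available tubes.

*Proof.* By Lemma 9(b), the neighbourhood of every available tube consists of real vertices.

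*Condition 2 is equivalent to $D\cap Z=\emptyset$.* One direction follows from $Y^*\subseteq Z$. For the other, assume condition 2. Then $D$ avoids $\sigma_t$, so $D\subseteq U_t$. We claim that $D\cap Z\subseteq\Omega_t(K_v)$.

- If $v\notin A_t$, then $A_t$ consists of $k+1$ vertices of $Y^*$. By (D4), $|D\cap\beta_t|\le k$. Lemma 8 gives $D\subseteq\Omega_t(K_v)$.
- If $v\in A_t$, then $K_v=K_t$, and all turns so far in this stage belong to vertices of $A_t$. Lemma 9(b) and (c) give $Z\cap V_t\subseteq\Omega_t(K_t)$.

Now suppose $D$ meets $Z$. Take a path in $D$ from $v$ to $Z$, and let $z$ be its first blocked vertex. By the claim, $z\in K_v$, or $z\in U_c$ for a $K_v$-kept child $c$. In the second case, the path last entered $U_c$ from an unblocked vertex of $\sigma_c$, so $z\in Y_c$. In both cases $z\in Y^*$, a contradiction.

In particular, condition 2 implies $\min D=v$.

*Given conditions 1 and 2, condition 3 says that $D$ has a partner.* Every marked vertex represents a set not contained in $F(v)$, so condition 3 yields a partner.

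Conversely, let $E$ be a partner and take $u\in E\setminus F(v)$. Then $u\notin V_t$, or $u$ is a vertex of $\beta_t$ smaller than $v$. There are three cases.

- If $u\in K_v$, then $u$ is marked.
- If $u$ lies in an outer or small lump, then this lump or one of its twins is retained and marked. That lump lies in $E$ or is itself a full component.
- If $u$ lies in the large lump, then $u\in\beta_t\setminus A_t$. So all $k+1$ vertices of $A_t$ precede $v$ and are marked. By (D4), $E$ contains one of them.

Finally, by the observation after Lemma 6, condition 4 excludes exactly the previously chosen tubes that remain. ∎

Let $S$ and $S'$ both satisfy conditions 1–4, with tubes $D$ and $D'$. Both contain $v$, so $D\subseteq D'$ if and only if $D\cap S'=\emptyset$. Hence maximality among available tubes is also an MSO condition on the model. By Section 5.2, we can find the neighbourhood of a maximal available tube, or learn that none exists, in constant time.

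### 6.3 Blocking vertices

Suppose that a nonempty set $X$ of previously unblocked vertices is added to $Z$ in the turn of $v\in M_t$. Then $|X|\le k$, and $X$ lies in the old component of $G-Z$ containing $v$. That component is contained in $U_t$.

Call a child $c$ *affected* if $X$ meets $V_c$. Below, $L_c$ and $Y_c$ denote the values before the step. For each affected child, put
$$Y'_c=Y_c\cup(X\cap V_c).$$
This is a bounded set of blocked vertices containing the new fence, so we compute the new fence in constant time. The other fences do not change.

**Lemma 13.** A vertex $x$ with home $s$ later than $t$ becomes sealed in this step if and only if, for some affected child $c$,

- $x\in(W_c\cap L_c)\setminus X$, and
- the component of $x$ in $G[V_c]-Y'_c$ avoids $\sigma_s$.

In that case the new component $R_x$ satisfies $N(R_x)\subseteq Y'_c$.

*Proof.* Suppose both conditions hold. Since $x\in L_c$, it was connected to $\sigma_c$, so it was not sealed. Its component in $G[V_c]-Y'_c$ lies in $L_c\setminus X$ and is therefore unblocked. This component lies in $U_s$ by (F), so all its neighbours in $G$ belong to $Y'_c$. Hence it equals the new $R_x$, and $x$ is sealed.

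Conversely, suppose $x$ becomes sealed. Its old component changed, so it contained $v$. Thus $x\in U_c\cap L_c$ for some child $c$. The new component satisfies $R_x\subseteq U_s\subseteq U_c$. Hence $R_x\subseteq L_c$ and $N(R_x)\subseteq Y_c\cup(X\cap V_c)$. Because the component shrank, $N(R_x)$ meets $X$. So $c$ is affected, and the second condition holds.

It remains to show $x\in W_c$. Otherwise $x$ lies in a lump of some node $s'$ in the subtree of $T^\circ$ rooted at $c$. Since $x\in K_s$, the node $s'$ is a proper ancestor of $s$. The lump is connected, is unblocked by Lemma 9(c), and meets $M_{s'}$. This contradicts $R_x\subseteq U_s$. ∎

By (M1), the conditions of Lemma 13 are MSO-definable from $c$, $Y_c$ and $Y'_c$. The set $\sigma_s$ is recorded in the label of the home of $x$. We list the vertices $x$ that satisfy them and set $\partial x=Y'_c$. This restores the invariant.

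### 6.4 Total cost

There are at most $n$ successful searches for a tube and at most $n$ unsuccessful ones. Starting all stages costs $O(|T|)$.

Each vertex is blocked once. If it is blocked in stage $t$ and lies outside $M_t$, it affects one child, which is found by a level-ancestor query. If it lies in $M_t$, it affects the children $c$ with $\sigma_c$ containing it. These lists of children have total length at most $k|T|$.

Finally, each vertex is listed as newly sealed at most once. So, after preprocessing, the greedy algorithm takes time $O(n)$.

## 7. The output decomposition

**Proof of Theorem 1.** By Lemma 6 and Sections 5 and 6, we obtain a maximal laminar family in linear time. Repeated separators are removed by radix sort.

Order the chosen tubes by inclusion and add $V$ as a root. By (N), this gives a tree decomposition in which the bag of $D$ is $N[D]$ minus the children of $D$. Its adhesion sets are exactly the sets $N(D)$.

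To construct it, process the tubes in reverse order of choice. By (1), every tube is processed after all chosen tubes properly contained in it. Maintain the graph in which each maximal processed tube is contracted to one vertex.

To process $D$, search this graph from the vertex representing its anchor, without entering $N(D)$. That vertex is either the anchor itself or the tube just processed, if that tube has the same anchor. The search finds exactly the children of $D$ and the vertices of its bag outside $N(D)$. Delete the vertices found, and insert one new vertex adjacent to $N(D)$. What remains at the end gives the root bag and its children.

Every scanned edge is deleted, and at most $kn$ edges are inserted. The total time is $O(n+m)$. ∎

**Proof of Corollary 3.** First let $G$ be 3-connected. Apply Theorem 1 to the non-trivial 3-cutsets. Let $J$ be a bag of the output, with torso $\tau$. By construction:

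$(*)$ If $J$ meets a chosen tube $D$, then $J\subseteq N[D]$.

*Claim. If $S\subseteq J$ is a non-trivial 3-cutset, then $J$ meets at most one component of $G-S$.*

For each chosen $D$, the set $S$ misses $D$ or misses a partner of $D$, by $(*)$. So $S$ is parallel to all chosen separators. All components of $G-S$ are full. By Lemmas 5 and 6, all but at most one of them are chosen tubes. The claim now follows from $(*)$.

*Connectivity of $\tau$.* Each adhesion set at $J$ is the neighbourhood of a component of $G-J$: either a child tube, or a partner of the tube whose bag is $J$. Conversely, the neighbourhood of each component of $G-J$ lies in an adhesion set at $J$. Hence, for $S\subseteq J$, the components of $\tau-S$ are the nonempty intersections of $J$ with the components of $G-S$.

Thus $\tau$ has no cutset of size less than 3. By the claim, every 3-cutset of $\tau$ is trivial in $G$, and hence in $\tau$. So $\tau$ is quasi-4-connected or complete on at most four vertices.

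*$\tau$ is a minor of $G$.* For each adhesion set $S$ at $J$, let $O_S$ be the union of the components of $G-S$ that miss $J$. These are components of $G-J$ with neighbourhood $S$, so distinct sets $S$ give disjoint sets $O_S$. By the claim and non-triviality, $|O_S|\ge2$.

The graph $G[O_S\cup S]$ contains a cycle. Otherwise it would be a forest with two vertices of degree at least 3, and so with at least four leaves, all in $S$. By Menger's theorem there are three disjoint paths, possibly trivial, from this cycle to $S$. Stopped at their first vertices in $S$, they lie in $O_S\cup S$. Contracting along the paths and the cycle gives a triangle on $S$. Doing this for every $S$ exhibits $\tau$ as a minor.

For arbitrary $G$, first compute its blocks and their triconnected components in linear time [10], and triangulate the cycle pieces. This gives a tree decomposition of adhesion at most 2 whose torsos have linear total size. They are minors of $G$, and each is 3-connected or complete on at most three vertices.

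Decompose each 3-connected torso as above. Each old adhesion set is a clique of that torso, so it lies in a new bag, namely the deepest of the topmost bags of its vertices. Reattach the old tree edges at these bags. This changes none of the new torsos, and the total time is linear. ∎
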